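\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\om{{\omega}}
\def\al{{\alpha}}
\def\lra{\longrightarrow}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\Sg{{\Sigma_g}}
\def\M{{\mathcal M}}
\def\I{{\mathcal I}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Flux{\operatorname{Flux}}
\newcommand\Symp{\operatorname{Symp}}
\newcommand\Ham{\operatorname{Ham}}
\newcommand\Cal{\operatorname{Cal}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\area{\operatorname{area}}
\newcommand\id{\operatorname{id}}

\begin{document}
\title[Non-triviality of the Kotschick--Morita classes]
{A short proof of the non-triviality of the Kotschick--Morita classes}
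\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotschick and Morita used the extended flux homomorphism and the first
Mumford--Morita--Miller class to map the homology in degree $2k$ of the
discrete group $\Symp\Sg$ onto
$\bZ\oplus S^2_\bQ\bR\oplus\cdots\oplus S^k(S^2_\bQ\bR)$, for all $g\geq 3k$.
We give a short proof of their theorem, with integral coefficients and in the
same range. It rests on the commutator of a bounding pair map with a
symplectic flow. The Calabi invariant of this commutator is read off from an
area, while a rotation of the surface shows that it contributes nothing to
the characteristic classes.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In this paper we give a short proof of the main theorem of Kotschick and
Morita~\cite{KM07} on foliated surface bundles with area-preserving holonomy.

Fix an area form $\om$ on the closed oriented surface $\Sg$ of genus
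$g\geq 3$. We write $\Symp\Sg$ for the group of diffeomorphisms preserving
$\om$, and $\Symp_0\Sg$ for its identity component. By~\cite{KM05}, the flux
homomorphism $\Flux\colon\Symp_0\Sg\to H^1(\Sg;\bR)$ is the restriction of a
crossed homomorphism on $\Symp\Sg$, the \emph{extended flux}. Pairing the
extended flux with itself gives a class
$\tilde\al\in H^2(\Symp^\delta\Sg;S^2_\bQ\bR)$, where $\delta$ stands for the
discrete topology. The theorem concerns the monomials in $\tilde\al$ and the
first Mumford--Morita--Miller class $e_1$.

Following Miller~\cite{Miller} and Morita~\cite{Morita87}, one detects such
monomials on products of $2$-cycles supported in disjoint subsurfaces. The
difficulty is to find these $2$-cycles. One would like to take two
symplectomorphisms with prescribed fluxes, and to write their commutator as a
product of commutators of Hamiltonian diffeomorphisms. On a surface with
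boundary the Calabi invariant obstructs this.

To get around the obstruction, Kotschick and Morita~\cite[Sections~4
and~5]{KM07} introduce a second extension of the flux and compare it with the
first by means of the Johnson homomorphism. They combine this with the twisted
first homology and cohomology of the mapping class group and with a formula
for $e_1$ as the square of a twisted class, and then lift a twisted cycle
through the Hochschild--Serre spectral sequence. Nariman~\cite{Nariman} gave a
different proof, with rational coefficients. It depends on McDuff's
theorem relating volume-preserving diffeomorphisms to Haefliger's classifying
space, on homological stability, and on a theorem of Madsen--Weiss type.

We need none of this. Instead we cancel the Calabi invariant with one
explicit commutator, whose contribution to $\tilde\al$ vanishes by symmetry.
The extended flux is never computed outside $\Symp_0\Sg$. Its existence, which
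is needed to state the theorem, is the only result we take
from~\cite{KM05,KM07}. The other inputs are classical, and the original proof
relies on them as well: Moser's theorem, Banyaga's theorem on the kernel of the
Calabi homomorphism, and basic facts about mapping class groups.

Several ideas are borrowed. Closing up a relation by Banyaga's theorem,
controlling $e_1$ by a free quotient, and the use of the five-term sequence all
come from~\cite{KM05}, and the final product argument is that
of~\cite{KM05,KM07}. The perfectness assertion in Theorem~\ref{th:two} is
known, see~\cite{Bowden}. Telescoping products of bounding pair maps go back to
Johnson~\cite{Johnson}. The extended flux of elements acting trivially on
homology was studied in~\cite{KM07} and by Day~\cite{Day}, and a Calabi
invariant calculation similar to ours, for two elements of the identity
component, appears in~\cite{KKMM}. Our contribution is
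Proposition~\ref{prop:key} and its use in place of the calculations
in~\cite{KM07}.

Section~\ref{s:main} contains the statements, and Section~\ref{s:open} collects
the standard facts we use. The commutator is constructed in
Section~\ref{s:key}, and the theorems are deduced in Section~\ref{s:proofs}.
Section~\ref{s:misc} adds two comments.

\section{Statement of the main results}\label{s:main}

As in~\cite{KM07}, the total area of $\Sg$ is taken to be $2g-2$; another
normalization would only rescale the areas below. Groups are discrete whenever
we take their homology, and $[\varphi,\psi]=\varphi\psi\varphi^{-1}\psi^{-1}$.
Diffeomorphisms act on forms and on $H=H^1(\Sg;\bR)$ by
$\varphi_*=(\varphi^{-1})^*$. We fix any map $F\colon\Symp\Sg\to H$ such that
\begin{equation}\label{eq:F}
F(\varphi\psi)=F(\varphi)+\varphi_*F(\psi)\ ,\qquad
F|_{\Symp_0\Sg}=\Flux \ .
\end{equation}
Such a map exists by~\cite[Theorem~2]{KM05}.

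Let $V=S^2_\bQ\bR$ be the symmetric square of the $\bQ$-vector space $\bR$. As
an abelian group it is generated by the formal products $\hat a\hat b$ of real
numbers $a,b$. The cup product $x\cdot y$ on $H^1(\Sg;\bQ)$ determines a
biadditive pairing $\odot\colon H\times H\to V$ by
$$
ax\odot by=(x\cdot y)\,\hat a\hat b\qquad
(a,b\in\bR,\ x,y\in H^1(\Sg;\bQ)) \ .
$$
It is skew-symmetric and invariant under $\Symp\Sg$.

\begin{definition}[\cite{KM07}]
The class $\tilde\al^{(j)}\in H^{2j}(\Symp^\delta\Sg;S^jV)$ is represented by
the cocycle
$$
(\varphi_1,\ldots,\varphi_{2j})\longmapsto
\frac{1}{(2j)!}\sum_{\sigma\in\mathfrak S_{2j}}\sgn\sigma\,
\prod_{i=1}^{j}\bigl(\xi_{\sigma(2i-1)}\odot\xi_{\sigma(2i)}\bigr) \ ,
$$
where $\xi_i=(\varphi_1\cdots\varphi_{i-1})_*F(\varphi_i)$. In particular,
$\tilde\al=\tilde\al^{(1)}$ is represented by
$(\varphi,\psi)\mapsto F(\varphi)\odot\varphi_*F(\psi)$.
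\end{definition}

The cocycle $\xi_1\otimes\cdots\otimes\xi_{2j}$ represents $[F]^{2j}$. By
graded commutativity, permuting the tensor factors by $\sigma$ multiplies this
class by $\sgn\sigma$. Thus all terms of the sum are cohomologous, and
$\tilde\al^{(j)}$ is the cup power $\tilde\al^j$, formed in the symmetric
algebra of $V$.

The class $e_1$ is pulled back from the mapping class group $\M_g$. On a
surface bundle over a closed oriented surface its value is three times the
signature of the total space.

\begin{theorem}[{\cite[Theorem~4]{KM07}}]\label{th:main}
Let $k\geq 1$ and $g\geq 3k$. Then evaluation of
$e_1^k,\ e_1^{k-1}\tilde\al,\ \ldots,\ e_1\tilde\al^{(k-1)},\ \tilde\al^{(k)}$
is a surjection
$$
H_{2k}(\Symp^\delta\Sg;\bZ)\lra\bZ\oplus V\oplus S^2V\oplus\cdots\oplus S^kV\ .
$$
\end{theorem}

The summand $\bZ$ stands for the group of values of $e_1^k$, which is asserted
to be infinite cyclic. The statement in~\cite{KM07} has to be read in the same
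way, since the values of $e_1$ are divisible by three.

By a \emph{subsurface} we shall mean a compact connected smooth subsurface
$Y\subset\Sg$ with exactly one boundary circle. We denote its interior by
$Y^0$, and the group of symplectomorphisms with compact support in $Y^0$ by
$\Symp^cY^0\subset\Symp\Sg$. Theorem~\ref{th:main} will follow from a statement
in degree two.

\begin{theorem}\label{th:two}
Let $Y\subset\Sg$ be a subsurface of genus three and of area greater than $2$.
Then $G=\Symp^cY^0$ is perfect, and the image of
$$
(e_1,\tilde\al)\colon H_2(G;\bZ)\lra\bZ\oplus V
$$
is $m\bZ\oplus V$ for some integer $m\neq 0$.
\end{theorem}

\section{Symplectomorphism groups of subsurfaces}\label{s:open}

Let $Y$ be a subsurface of genus $\ell\geq 2$. We write $G=\Symp^cY^0$, and
$G_0$ for its identity component. The following results are classical.

\smallskip
\noindent
(A) \emph{Moser's theorem}~\cite{Moser}, see also~\cite{Tsuboi}. The quotient
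$G/G_0$ is the mapping class group $\M_{\ell,1}$ of $Y$ relative to its
boundary. Two area forms $\om,\om'$ on $\Sg$ with the same total area are
related by a diffeomorphism isotopic to the identity. If they give $Y$ the same
area, this diffeomorphism can be chosen to preserve $Y$. (In that case
$\om'-\om$ has a primitive which restricts to zero on $\partial Y$, and
Moser's vector field is then tangent to $\partial Y$.) Hence subsurfaces of
equal genus and area are equivalent under $\Symp\Sg$.

\smallskip
\noindent
(B) \emph{The flux and Calabi homomorphisms}~\cite{Banyaga},
\cite[Chapter~10]{MS}. The flux maps $G_0$ onto $H^1_c(Y^0;\bR)\subset H$. Its
kernel on $G_0$ is the group $\Ham^cY^0$ of time-one maps of Hamiltonians $h_t$
with compact support in $Y^0$. The integral $\int_0^1\!\int_Y h_t\,\om\,dt$
defines a homomorphism $\Cal\colon\Ham^cY^0\to\bR$. By Banyaga's theorem,
$\Ker\Cal$ is perfect.

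\smallskip
\noindent
(C) \emph{Mapping class groups}. The group $\M_{\ell,1}$ maps onto
$Sp(2\ell,\bZ)$, and $\M_{3,1}$ is perfect~\cite[Chapters~5 and~6]{FM}. For
$\ell=3$, the pullback of $e_1$ from $\M_g$ is non-zero on $H_2(\M_{3,1};\bZ)$.
This is a form of Meyer's theorem~\cite{Meyer} that some $\Sigma_3$-bundle over
a surface has non-zero signature. (The kernel of $\M_{3,1}\to\M_3$ is the
fundamental group of the unit tangent bundle. Its first rational homology
$H_1(\Sigma_3;\bQ)$ has no coinvariants, so $H_2(\M_{3,1};\bQ)$ maps onto
$H_2(\M_3;\bQ)$. By Novikov additivity, the signature is the same whether the
fiber $Y$ is closed up by a disk or by $\Sg\setminus Y^0$.)

\smallskip
Let $\I\subset\Symp\Sg$ be the subgroup acting trivially on $H$; it contains
$G_0$. By~\eqref{eq:F}, the restriction of $F$ to $\I$ is a homomorphism, and
\begin{equation}\label{eq:conj}
F(\gamma\varphi\gamma^{-1})=\gamma_*F(\varphi)\qquad
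(\varphi\in\I,\ \gamma\in\Symp\Sg) \ .
\end{equation}

\begin{lemma}\label{lem:rel}
Suppose that $[\varphi_1,\psi_1]\cdots[\varphi_r,\psi_r]=\id$, with
$\varphi_i\in G\cap\I$ and $\psi_i\in G_0$. Then there is a class
$z\in H_2(G;\bZ)$ with
$$
e_1(z)=0\ ,\qquad \tilde\al(z)=2\sum_{i=1}^r F(\varphi_i)\odot F(\psi_i) \ .
$$
\end{lemma}
\begin{proof}
The relation defines a homomorphism $\pi_1\Sigma_r\to G\cap\I$. Let $z$ be the
image of the fundamental class. Since the $\psi_i$ are trivial in $\M_g$, the
induced map $\pi_1\Sigma_r\to\M_g$ factors through a free group, and so
$e_1(z)=0$.

On $\I$, the class $\tilde\al$ is the pullback under $F$ of the cocycle $\odot$
on the abelian group $H$. In an abelian group each handle closes up to a torus.
Thus, for the appropriate orientation, $F_*z$ is represented by
$\sum_i\{(F(\varphi_i),F(\psi_i))-(F(\psi_i),F(\varphi_i))\}$. The formula
follows by skew-symmetry.
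\end{proof}

\section{A commutator with non-zero Calabi invariant}\label{s:key}

We keep the notation of Section~\ref{s:open}, and assume from now on that
$\area Y>2$.

\begin{proposition}\label{prop:key}
There are an element $\varphi\in G\cap\I$ and a flow $\psi_t$ in $G_0$ such
that, for all $t\in\bR$,
\begin{enumerate}
\item[(i)] $F(\varphi)\odot F(\psi_t)=0$,
\item[(ii)] $[\varphi,\psi_t]\in\Ham^cY^0$ and $\Cal([\varphi,\psi_t])=2t$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a closed surface of genus two and area $2$, with simple closed curves $C$
and $E$ crossing once. Cut it along $C$, and glue $n=g-1\geq 2$ copies in a
ring. By~(A) we may identify this cyclic covering with $(\Sg,\om)$. Let
$\rho\in\Symp\Sg$ be the rotation of the ring by one step, so that
$\rho^n=\id$. A thin annulus around $C$ lifts to $n$ annuli $\rho^iA$, and the
ring consists, in cyclic order, of the pieces
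$$
A,\ P,\ \rho A,\ \rho P,\ \ldots,\ \rho^{n-1}A,\ \rho^{n-1}P \ .
$$
Here $P$ is a torus with two holes, and $\area A+\area P=2$. The preimage
$\tilde E$ of $E$ is a circle running once around the ring.

A thin regular neighborhood of $A\cup P\cup\rho A\cup\tilde E$ is a subsurface
of genus two, whose area can be made arbitrarily close to $2$. We can therefore
enlarge it to a subsurface with the same genus and area as $Y$. By~(A), we may
assume that this subsurface is $Y$.

Let $\tau$ be an area-preserving Dehn twist supported in the interior of $A$,
and put $\tau_i=\rho^i\tau\rho^{-i}$. The cores of $A$ and $\rho A$ are
homologous, so the bounding pair map
$$
\varphi=\tau_0\tau_1^{-1}
$$
lies in $G\cap\I$. Let $\beta$ be the pullback to $\Sg$ of a closed $1$-form
Poincar\'e dual to $E$ and supported close to $E$. Then $\beta$ is
$\rho$-invariant, is supported in $Y^0$, and has period $\pm1$ on the core of
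$A$. Let $\psi_t\in G_0$ be the flow of the vector field $X$ with
$i_X\om=\beta$.

\smallskip
(i) The conjugates $\rho^i\varphi\rho^{-i}=\tau_i\tau_{i+1}^{-1}$, for
$i=0,\ldots,n-1$, have product $\tau_0\tau_n^{-1}=\id$. By~\eqref{eq:conj} this
gives $\sum_i\rho^i_*F(\varphi)=0$. Both $\odot$ and $F(\psi_t)=t[\beta]$ are
$\rho$-invariant, whence
$$
0=\sum_{i=0}^{n-1}\rho^i_*F(\varphi)\odot F(\psi_t)
=n\,\bigl(F(\varphi)\odot F(\psi_t)\bigr) \ .
$$
As $V$ is torsion-free, (i) follows.

\smallskip
(ii) The closed form $\tau_*\beta-\beta$ is supported in the interior of $A$.
Its integral over an arc crossing $A$ is, up to sign, the period of $\beta$ on
the core. After replacing $\beta$ by $-\beta$ if necessary, we thus have
$\tau_*\beta-\beta=du$ on $A$, where $u=1$ near $A\cap P$ and $u=0$ near the
other boundary circle. Applying $\tau^*$ gives
$\tau^{-1}_*\beta-\beta=-d(u\circ\tau)$. Since $\beta$ is $\rho$-invariant, it
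follows that $\varphi_*\beta-\beta=dh$, where
$$
h=\begin{cases}
u&\text{on }A,\\
1&\text{on }P,\\
1-u\circ\tau\circ\rho^{-1}&\text{on }\rho A,\\
0&\text{elsewhere.}
\end{cases}
$$
This function is smooth and has compact support in $Y^0$. Because
$\tau\circ\rho^{-1}$ preserves area, the two integrals involving $u$ cancel,
and
$$
\int_Y h\,\om=\area P+\area A=2 \ .
$$
Now $\chi_t=\varphi\psi_t\varphi^{-1}$ is the flow of $\varphi_*X$, so the
isotopy $[\varphi,\psi_t]=\chi_t\psi_t^{-1}$ is generated by
$$
\varphi_*X-(\chi_t)_*X=(\chi_t)_*(\varphi_*X-X) \ .
$$
This vector field has the Hamiltonian $h\circ\chi_t^{-1}$, which is compactly
supported in $Y^0$ and has integral $2$ at every time. This proves~(ii).
\end{proof}

\begin{corollary}\label{cor:ham}
Every element of $\Ham^cY^0$ is a product of commutators $[\varphi_i,\psi_i]$
with $\varphi_i\in G\cap\I$, $\psi_i\in G_0$ and
$F(\varphi_i)\odot F(\psi_i)=0$.
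\end{corollary}
\begin{proof}
Such an element is the product of a commutator from
Proposition~\ref{prop:key} and an element of $\Ker\Cal$. By~(B), the latter is
a product of commutators of elements with zero flux.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Choose rational classes $x,y\in H^1_c(Y^0;\bR)$ with $x\cdot y=\frac12$. Given
$a,b\in\bR$, choose $\varphi_1,\psi_1\in G_0$ with fluxes $ax$ and $by$. Their
commutator has zero flux, so Corollary~\ref{cor:ham} applies to
$[\varphi_1,\psi_1]^{-1}$. Lemma~\ref{lem:rel} turns the resulting relation
into a class $z$ with
$$
e_1(z)=0\ ,\qquad\tilde\al(z)=2\,(ax\odot by)=\hat a\hat b \ .
$$
Hence the image of $(e_1,\tilde\al)$ contains $0\oplus V$.

Corollary~\ref{cor:ham} also shows that $[G,G_0]$ contains $\Ham^cY^0$. By~(A)
and~(C), some $\gamma\in G$ acts as $-1$ on $H^1_c(Y^0;\bR)$, and then
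$F([\gamma,\psi])=-2F(\psi)$ for all $\psi\in G_0$ by~\eqref{eq:conj}. Thus
$[G,G_0]$ maps onto $G_0/\Ham^cY^0=H^1_c(Y^0;\bR)$, and so $[G,G_0]=G_0$. The
five-term exact sequence in integral homology
$$
H_2(G)\lra H_2(\M_{3,1})\lra G_0/[G,G_0]\lra H_1(G)\lra H_1(\M_{3,1})
$$
and~(C) now show that $G$ is perfect and that $e_1$ is non-zero on $H_2(G)$.
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $g\geq 3k$, there are disjoint subsurfaces $Y_1,\ldots,Y_k$ of genus
three. Since $2k<2g-2$, we can arrange by~(A) that each has area greater than
$2$. The groups $G_i=\Symp^cY_i^0$ commute with each other, which gives a
homomorphism
$$
f\colon G_1\times\cdots\times G_k\lra\Symp\Sg \ .
$$
Consider $c=e_1+\tilde\al$ as a class with coefficients in the symmetric
algebra $\bQ\oplus V\oplus S^2V\oplus\cdots$. The component of $c^k$ with
coefficients in $S^jV$ is $\binom kj e_1^{k-j}\tilde\al^{(j)}$.

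As $H_1(G_i;\bQ)=0$, the K\"unneth theorem shows that $f^*c$ is the sum of the
pullbacks of its restrictions to the factors. Therefore, for
$z_i\in H_2(G_i;\bZ)$ and $z=f_*(z_1\times\cdots\times z_k)$, we have
$$
c^k(z)=k!\,c(z_1)\cdots c(z_k) \ .
$$
Fix $0\leq j\leq k$ and $v_1,\ldots,v_j\in V$. By Theorem~\ref{th:two} we can
choose the $z_i$ so that $c(z_i)=v_i$ for $i\leq j$, while $c(z_i)$ is a fixed
non-zero integer $m_i$ for $i>j$. Then
$$
\bigl(e_1^{k-j}\tilde\al^{(j)}\bigr)(z)
=j!\,(k-j)!\,m_{j+1}\cdots m_k\;v_1\cdots v_j \ ,
$$
and the other $k$ classes in the theorem vanish on $z$. For $j\geq 1$ these
values generate $S^jV$ as an abelian group, because $V$ is divisible. So the
image of the evaluation map contains $0\oplus V\oplus\cdots\oplus S^kV$. The
case $j=0$ shows that the values of $e_1^k$ form a non-zero subgroup of the
integers, and the theorem follows.
\end{proof}

\section{Further discussion}\label{s:misc}

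The rotation $\rho$ need not preserve $Y$. It is through $\rho$ that the proof
uses the fact that $F$ is defined on all of $\Symp\Sg$. Some input of this kind
is unavoidable. Indeed, the flux of an open surface has another extension, for
which the real-valued analogue of $\tilde\al$ vanishes,
see~\cite[Section~5]{KM07}.

For a single monomial the argument works in a larger range. If $Y$ has genus
two and area greater than $2$, the proof of Theorem~\ref{th:two} still shows
that the image of $(e_1,\tilde\al)$ contains $0\oplus V$; compare the genus two
case in~\cite[Section~5]{KM07}. It also shows that
$H_1(G;\bZ)\cong H_1(\M_{2,1};\bZ)$, which is finite~\cite[Chapter~5]{FM}. In
the proof of Theorem~\ref{th:main} we may thus take $Y_1,\ldots,Y_j$ of genus
two. Consequently, for $1\leq j\leq k$, the class $e_1^{k-j}\tilde\al^{(j)}$
maps $H_{2k}(\Symp^\delta\Sg;\bZ)$ onto $S^jV$ as soon as
$g\geq\max(3,3k-j)$. The condition on areas can be met because
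$2k\leq g<2g-2$.

\end{document}
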